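\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathfrak{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sys}{sys}

\begin{document}

\title{Recognizing fiber groups from one interval\\ of the length spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

For an element $g$ of a Kleinian group $\Gamma\subset\PSL_2(\C)$, let $l(g)$
be its real translation length, which is zero unless $g$ is loxodromic. The
{\em length spectrum} of $\Gamma$ is the set
$$\LL(\Gamma)=\{\,l(g)\mid g\in\Gamma\,\}\subset[0,\infty).$$
Multiplicities are ignored. We call $\LL(\Gamma)$ {\em discrete} if its bounded
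subsets are finite, and write $\sys(\Gamma)$ for the infimum of its positive
elements.

Canary and Leininger \cite{CL} proved that a finitely generated, torsion-free
Kleinian group has discrete length spectrum exactly when it is geometrically
finite, a fiber subgroup or a singular fiber subgroup. We show that it suffices
to inspect one interval, placed anywhere, whose length is logarithmic in the
number of generators. We also allow torsion. The logarithmic order is best
possible. For torsion-free groups, apart from one special kind of compressible
end, we go on to identify the exact critical length of the interval
(Theorem \ref{sharp}).

\begin{theorem}\label{main}
There is a universal constant $C$ with the following property. Let $\Gamma$ be a
Kleinian group generated by $r$ elements. Then $\LL(\Gamma)\cap I$ is finite for
some interval $I\subset[0,\infty)$ of length $4\log r+C$ if and only if
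\begin{enumerate}
\item $\Gamma$ is geometrically finite,
\item $\Gamma$ is a fiber subgroup of a lattice, or
\item $\Gamma$ is a singular fiber subgroup of a lattice.
\end{enumerate}
In these cases $\LL(\Gamma)$ is discrete. For all large $r$, the statement is
false with $\frac23\log r-1$ in place of $4\log r+C$.
\end{theorem}

Here a {\em fiber subgroup} of a lattice $G\subset\PSL_2(\C)$ is the kernel of a
surjection $G\to\Z$. A {\em singular fiber subgroup} is the preimage of a
subgroup of order two under a surjection $G\to\Z_2*\Z_2$.

The proof in \cite{CL} controls the lengths of a set of curves which determines
a whole surface group. It therefore uses the spectrum up to a bound which depends
on $\sys(\Gamma)$ as well as on the topology. We keep the outline of that proof,
but replace its rigidity step by a local argument based on the unit equation.
For hyperbolic surfaces of genus $g$, Parlier \cite{Pa} has shown that the
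lengths of certain curves of length $O(\log g)$, together with twist parameters,
determine the metric. In our setting both the rotation angles and the twists
have to be recovered from real lengths.

\medskip\noindent
{\bf Proof:} Our terminology for ends is that of \cite{Ca1,Ca2}. By Selberg's
lemma, $\Gamma$ has a torsion-free normal subgroup $\Gamma_0$ of finite index
$d$, and $d\cdot\LL(\Gamma)\subset\LL(\Gamma_0)$. So the torsion-free case
\cite{CL} shows that all geometrically finite groups, and hence all subgroups of
lattices, have discrete length spectrum.

For the other direction, first note that for $L>0$,
\begin{equation}\label{window}
\mbox{if $\LL(\Gamma)\cap I$ is finite and $L<|I|$, then
$\LL(\Gamma)\cap[0,L]$ is finite.}
\end{equation}
Indeed, $\LL(\Gamma)$ is closed under multiplication by positive integers and
misses a subinterval of $I$, so $\sys(\Gamma)>0$. Each positive $t\le L$ in
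$\LL(\Gamma)$ then has a multiple $kt\in I$ with $k\ge1$ bounded.

Suppose from now on that $\Gamma$ is geometrically infinite and
$\sys(\Gamma)>0$. Let $N=\HH^3/\Gamma_0$. Choose $\epsilon$ smaller than
$\sys(\Gamma)$ and the Margulis constant, and let $N^0$ be the $\epsilon$-thick
part of $N$, with its path metric. Its complement consists of cusps. By tameness
\cite{Ag,CG}, a geometrically infinite end of $N^0$ has a neighborhood
$U\cong\overline S\times[0,\infty)$, with parabolic extension
$U_p\cong S\times[0,\infty)$. We say that the end has {\em type $S$}. Fix a
finite generating set of $\pi=\pi_1(S)$. A {\em marking of size at most $D$} at
$x\in U$ is an isomorphism $\pi\to\pi_1(U_p,x)$, respecting peripheral elements,
which takes the generators to classes of loops of length at most $D$.

There is a constant $D$ such that every $x\in U$ outside a compact set
\begin{itemize}
\item[(A)] carries a marking of size at most $D$, and
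\item[(B)] lies within $D$ of a {\em level surface} of diameter at most $D$,
that is, a properly embedded surface in $U$ parallel to $\overline S\times\{0\}$.
\end{itemize}
These are standard consequences of Canary's Filling Theorem \cite{Ca2}, by which
simplicial hyperbolic surfaces properly homotopic in $U_p$ to $S\times\{0\}$
fill a neighborhood of the end. As explained in \cite{CL}, far out these
surfaces have no short closed geodesics \cite[Lemma 7.1]{Ca1}. So they have
bounded diameter outside the cusps, and bounded markings
\cite[Lemma 7.1]{Ca2}. Nearby embedded surfaces are supplied by the theorem of
Freedman, Hass and Scott; see \cite[Theorem 2.5]{CM} and \cite[\S4]{BS}.

Choose a minimizing ray of $N^0$ which lies far out in $U$, and let $x_n$ be its
point at time $n$. The ray meets all distant level surfaces. Hence, outside a
compact set, $U$ is covered by the balls of radius $2D+1$ about the $x_n$.

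We call a discrete faithful representation of $\pi$, or its image,
{\em doubly degenerate of type $S$} if exactly the peripheral elements are
parabolic and the limit set is the sphere. Its manifold, with the cusps removed,
has two ends. Both are geometrically infinite and have filling ending
laminations \cite{T,Bo}. We will use the following fact \cite{T,Bo,Br}.
\begin{itemize}
\item[(L)] For a discrete faithful representation of $\pi$ with parabolic
peripheral elements, the length of weighted multicurves extends continuously to
measured laminations. A filling measured lamination has length zero exactly when
its support is an ending lamination.
\end{itemize}
The next lemma is familiar, and our proof follows the one given by Biringer and
Souto \cite{BS} for closed $S$. Fix $o\in\HH^3$.

\begin{lemma}\label{limit}
Let $y_n\in U$ exit the end and let $\phi_n$ be markings at $y_n$ of bounded
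size. Let $\Gamma_n$ be a conjugate of $\Gamma_0$ in whose quotient $o$
represents $y_n$, and let $\rho_n:\pi\to\Gamma_n$ be induced by $\phi_n$.
\begin{enumerate}
\item Along a subsequence, $\rho_n$ converges to a doubly degenerate
$\rho_\infty$, and $\Gamma_n$ converges geometrically to $\rho_\infty(\pi)$.
Moreover $\sys(\rho_\infty(\pi))>0$.
\item For each $T$ there is a finite set $P\subset\pi$ such that, for all large
$n$, every loop at $y_n$ of length at most $T$ represents an element of
$\phi_n(P)$.
\end{enumerate}
\end{lemma}

To prove this, pass to a subsequence along which $\Gamma_n$ converges to a
torsion-free Kleinian group $\Gamma_\infty$, with quotient $N_\infty$, and
$\rho_n$ converges to $\rho_\infty:\pi\to\Gamma_\infty$. For large $n$, a ball
of fixed radius about $y_n$ in $N$ lies in $U_p$ and is almost isometric to a
subset of $N_\infty$. So loops and homotopies which stay at bounded distance
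from the base points can be transferred in both directions.

A null-homotopy of $\rho_\infty(w)$ gives one of $\phi_n(w)$ in $U_p$, so
$\rho_\infty$ is faithful. If $\rho_\infty(w)$ is parabolic, then $\phi_n(w)$ is
homotopic in $U_p$ into a cusp, so $w$ is peripheral. Conversely, peripheral
elements remain parabolic. By (B), a ball of radius $T$ about $y_n$ in $N^0$ lies
in a product region between two level surfaces, whose diameter is bounded in
terms of $T$. Thus a loop of bounded length at $y_n$, once pushed out of the
cusps, is homotopic within bounded distance of $y_n$ to a product of the marking
loops. Transferring such a homotopy for one large $n$ shows that $\rho_\infty$ is
onto. By (A) the injectivity radius of $N_\infty$ is bounded above, so the limit
set is the sphere. The lower bound on positive translation lengths passes to the
limit. This proves the first assertion.

If the second failed, a subsequence would carry loops of length at most $T$
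representing $\phi_n(w_n)$, with the $w_n$ distinct. Transferred to $N_\infty$,
these loops are homotopic within a fixed ball to finitely many geodesic loops.
Transferring the homotopies back gives a contradiction, and proves the lemma.

\medskip

Use the ray to identify each $\pi_1(U_p,x_n)$ with $\pi$, and let
$\rho:\pi\to\Gamma_0$ be induced by inclusion. Markings of size at most $D$ at
the $x_n$ become automorphisms $\phi_n$ of $\pi$. Choose $h_n\in\PSL_2(\C)$
taking $o$ to the point over $x_n$ on the corresponding lift of the ray. Then we
may take
\begin{equation}\label{rhon}
\Gamma_n=h_n^{-1}\Gamma_0h_n,\qquad \rho_n=h_n^{-1}(\rho\circ\phi_n)h_n
\qquad(n\ge1).
\end{equation}
Pass to a subsequence as in Lemma \ref{limit}, and set
$\Delta_0=\rho_\infty(\pi)$.

We next restore the torsion. Let $e$ be the order of the stabilizer of our end in
$\Gamma/\Gamma_0$. Its orbit consists of $d/e$ ends of type $S$. If $M$ is a
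relative compact core of $N^0$, then
$$\frac de\,|\chi(S)|\le-\chi(\partial M)=-2\chi(M)\le2(b_1(M)-1)\le2d(r-1),$$
since $\Gamma_0$ can be generated by $d(r-1)+1$ elements. So
$|\chi(S)|\le2re$.

An element of the stabilizer takes $x_n$ to a point near the ray at distance
$n+O(1)$ from $x_0$, so it moves $x_n$ a bounded distance. We may therefore
represent it by elements $g_n\in h_n^{-1}\Gamma h_n$ which converge, along a
subsequence, to some $g$. We represent the identity by $1$. The resulting cosets
$g\Delta_0$ form a group $\Delta'$ in which $\Delta_0$ is normal. The index is
exactly $e$. For otherwise we could arrange that $g_n\to1$ with
$g_n\notin\Gamma_n$. Then $g_n^d\in\Gamma_n$ would be trivial for large $n$, and
hence so would $g_n$. For large $n$ the formula
$$\sigma_n(g\rho_\infty(w))=g_n\rho_n(w)$$
defines a homomorphism $\Delta'\to h_n^{-1}\Gamma h_n$. Indeed, each of the
finitely many relators to be checked gives elements of $\Gamma_n$ which tend to
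$1$. Let $\Delta\subset\Delta'$ be the subgroup, of index at most two, which
preserves each end of the manifold of $\Delta_0$. The following proposition,
whose proof we postpone, applies to $\Delta$.

\begin{prop}\label{rigid}
There is a universal constant $C_1>0$ with the following property. Let $\Delta$
be a Kleinian group with a normal subgroup $\Delta_0$ of finite index which is
doubly degenerate of type $S$ and has $\sys(\Delta_0)>0$. Suppose that
$F=\Delta/\Delta_0$ preserves each of the two ends, and that $|\chi(S)|\le4r|F|$,
where $r\ge1$. Let $\Gamma$ be a finitely generated Kleinian group for which
$\LL(\Gamma)\cap[0,4\log r+C_1]$ is finite. Let $\sigma_n$ be homomorphisms from
$\Delta$ to conjugates of $\Gamma$ which converge to the inclusion. Then, along a
subsequence, $\sigma_n|_{\Delta_0}$ is conjugation by elements $u_n\to1$.
\end{prop}

Take $C=C_1+1$, so that (\ref{window}) provides the hypothesis on
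$\LL(\Gamma)$. Then each $h_nu_n$ conjugates $\Delta_0$ onto $\rho(\pi)$. The
points $h_nu_n(o)$ project to a sequence which exits $N$. So $\rho(\pi)$ is
doubly degenerate and has infinite index in its normalizer, and the
classification follows from the next lemma.

\begin{lemma}\label{finish}
Let $\Gamma$ be a Kleinian group of infinite covolume. If $\Gamma$ contains a
doubly degenerate group $\Theta$ which has infinite index in its normalizer in
$\PSL_2(\C)$, then $\Gamma$ is a fiber or singular fiber subgroup of a lattice.
\end{lemma}

As in \cite{CL}, this rests on a theorem of Thurston and Canary
\cite{T,Ca2}, extended to orbifolds by Agol \cite{Ag}.

\medskip\noindent
{\bf Covering Theorem:} {\em Let $\Theta\subset\Theta'$ be Kleinian groups, with
$\Theta$ finitely generated and torsion-free. If the associated covering has
infinite degree on a neighborhood of a geometrically infinite end, then
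$\Theta'$ is a lattice, and a subgroup of index at most two in $\Theta$ is a
fiber subgroup of a lattice.}

\medskip

We apply this first to $\Theta\subset\Gamma$, to see that $\Theta$ has finite
index in $\Gamma$. We then apply it to the normalizer of $\Theta$, which is
discrete, to see that $\Gamma$ contains with finite index a fiber subgroup
$\Theta_1$ of a lattice $\Theta_1\rtimes\langle\tau\rangle$. Let
$\Theta_2\subset\Theta_1$ be normal of finite index in $\Gamma$. A positive power
of $\tau$ normalizes $\Theta_2$. Hence the normalizer $\widehat G$ of $\Theta_2$
is a lattice containing $\Gamma$, and $\widehat G/\Theta_2$ has an infinite
cyclic normal subgroup $Z$ of finite index. Let $G\subset\widehat G$ be the
preimage of $Z\rtimes(\Gamma/\Theta_2)$. Dividing by the centralizer of $Z$ in
$\Gamma/\Theta_2$ gives the required map of $G$ onto $\Z$ or $\Z_2*\Z_2$. This
proves Lemma \ref{finish}.

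The examples in the theorem come from the following observation.

\begin{lemma}\label{examples}
Let $\Theta$ be doubly degenerate of type $S$ and let $0<L<\sys(\Theta)$. There
is a Kleinian group $\Gamma\cong\pi_1(S)$ with an incompressible geometrically
infinite end of type $S$, which is neither a fiber nor a singular fiber
subgroup, and for which $\LL(\Gamma)\cap[0,L]$ is finite.
\end{lemma}

The manifold of a singular fiber subgroup, with cusps removed, has one end, so
$\Theta$ is not such a group. If $\Theta$ is not a fiber subgroup either, take
$\Gamma=\Theta$. If it is one, then by McMullen \cite[\S3.5]{Mc} there is a singly
degenerate group $\Gamma\cong\pi_1(S)$ whose degenerate end is asymptotically
isometric to an end of $\HH^3/\Theta$. Infinitely many closed geodesics of length
at most $L$ would have to exit this end. By Lemma \ref{limit} they would produce
one in $\HH^3/\Theta$, which is impossible. Since the limit set of $\Gamma$ is
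not the sphere, Lemma \ref{examples} follows.

Now consider the fiber group of the figure-eight knot, a free group of rank two in
$\PSL_2(\Z[\omega])$, where $\omega=e^{2\pi i/3}$. Its principal congruence
subgroup $\Theta$ of level $k\ge3$ has index at most $k^6$, and so rank at most
$k^6+1$. We use the trace estimate of Buser and Sarnak \cite{BuS}. A matrix
$1+kA$ of determinant one has trace $2-k^2\det A$. So a loxodromic element of
$\Theta$ has trace of modulus at least $k^2-2$, and
$\sys(\Theta)\ge2\log(k^2-3)$. For $k=\lfloor(r-1)^{1/6}\rfloor$ this bound is
$\frac23\log r-o(1)$, and Lemma \ref{examples} gives the last assertion of
Theorem \ref{main}.

\bigskip\noindent
{\bf Proof of Proposition \ref{rigid}:} We first compare $\Delta$ with Fuchsian
groups. We then show that $\sigma_n$ is a conjugation on each thick piece of such
a group, and finally that no twisting can occur between the pieces.

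The group $F$ embeds in the mapping class group of $S$. By Kerckhoff's solution
of the Nielsen realization problem \cite{Ke}, it acts by isometries on some
hyperbolic structure of finite area on $S$. Any such structure gives a
type-preserving isomorphism of $\Delta$ onto a lattice $\Phi\subset\PSL_2(\R)$,
whose coarea is $2\pi|\chi(S)|/|F|\le8\pi r$. We write $l_\Phi$ for the resulting
translation length on $\Delta$, and call $\Phi$ {\em dominating} if
$l\le l_\Phi$.

\begin{lemma}\label{dominate}
For each essential, non-peripheral simple closed curve $c$ on $S$, there are
dominating lattices $\Phi$ with $l_\Phi(c)$ arbitrarily large.
\end{lemma}

Let $b$ be a non-empty $F$-invariant geodesic multicurve. We realize it by an
equivariant version of Thurston's pleated surfaces \cite{T}. Cut $S/F$ along the
image of $b$. Divide each piece, by arcs ending on the boundary or in cusps, into
triangles and monogons, with each cone point alone in a monogon. Lift the arcs to
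$S$ and spin them to the left about $b$. We get an invariant lamination with
finitely many leaves. Its complementary regions are ideal triangles, and ideal
$k$-gons about the points with stabilizer of order $k\ge3$. (For $k=2$ the region
collapses to a leaf.)

In the universal cover, the endpoints of leaves are fixed points of elements of
infinite order. Send them to the corresponding fixed points of $\Delta$, which is
an injective assignment, and map leaves and triangles totally geodesically to
$\HH^3$. The vertices of a $k$-gon go to an orbit of a rotation of order $k$. They
span a plane orthogonal to its axis, and we cone the sides to the point where
the plane meets the axis. The total angle there is a positive multiple of $2\pi$.
This gives a complete $F$-invariant hyperbolic cone metric $X_b$ of finite area on
$S$, with cone angles at least $2\pi$. It also gives a $1$-Lipschitz map
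$X_b\to\HH^3/\Delta_0$ which takes $b$ isometrically to its geodesic
representative. By Ahlfors' lemma \cite{Ah}, the hyperbolic metric conformal to
$X_b$ is at least as large as $X_b$. So it defines a dominating lattice $\Phi_b$.

Suppose that $l_{\Phi_b}(c)$ is bounded independently of $b$. Then $c$ has a
representative of bounded length on $X_b$. Its distinct lifts are mapped within a
bounded distance of distinct lifts of the geodesic of $c$ in $\HH^3/\Delta_0$.
Hence a unit ball in the universal cover of $X_b$ meets boundedly many of them.
As $\sys(\Delta_0)>0$, it follows that $i(b',c)\le K\,l(b')$ for every component
$b'$ of every $b$, with $K$ constant.

Each ending lamination of $\Delta_0$ is $F$-invariant. By averaging, it supports
an invariant transverse measure $\mu$. Rational weights on an invariant train
track approximate $\mu$ by invariant weighted multicurves. So (L) gives
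$i(\mu,c)\le K\,l(\mu)=0$, although $\mu$ fills. This proves
Lemma \ref{dominate}.

\medskip

For a maximal cyclic subgroup $Z$ of $\Phi$, set
$$T_Z=\Big\{\,x\in\HH^2\ \Big|\ \max_{d(x,y)\le1}d(y,zy)<\delta
\mbox{ for some } z\in Z,\ z\ne1\,\Big\}.$$
This is empty, a disk, a horodisk, or a band about an axis. By the Zassenhaus
lemma we can fix a universal $\delta>0$ for which these sets have disjoint
closures. They form a locally finite family. Call a point {\em thick} if it lies
in none of them. The axes of the bands project to a multicurve $m(\Phi)$ on $S$,
possibly empty, whose components have length less than $|F|\delta$. In each
component of the complement of these axes, the thick points form a non-empty path
connected set.

Let $\Sigma_R(x)$ be the set of elements of $\Phi$ which move $x$ at most $R$ and
have order greater than three, possibly infinite. Call two such elements
{\em independent} if they lie in different maximal cyclic subgroups. Independent
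elements generate a non-elementary group, in $\Phi$ and therefore in $\Delta$.

\begin{lemma}\label{loops}
There is a universal $C_2>0$ such that, for $R=2\log r+C_2$ and every thick point
$x$, the set $\Sigma_R(x)$ contains three pairwise independent elements.
\end{lemma}

Let $B$ be the disk of radius $R/2$ about $x$, and write $|\cdot|$ for area. A
distant half-plane subtends a small angle at $x$. So there is a universal $D_0$
such that $|B\cap gB|\le|B|/8$ whenever $d(x,gx)\ge D_0$. Since $x$ is thick, a
packing argument in $\PSL_2(\R)$ shows that at most $k_0$ elements of $\Phi$ move
$x$ less than $D_0$, where $k_0$ is universal.

Let $Z=\langle z\rangle$ be maximal cyclic, with $z$ of least rotation angle if
$Z$ is finite. Call $y\in B$ {\em bad} for $Z$ if $Zy\cap B$ has more than $2k_0$
points. If there is a bad point, then $|Z|>2k_0$, and we can fix $1\le j\le k_0$
with $d(x,z^jx)\ge D_0$. An orbit $Zy$ lies in order along a circle, horocycle or
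equidistant curve, which meets $B$ in a connected set. So for bad $y$, one of
$z^jy$ and $z^{-j}y$ lies in $B$. The bad points therefore have area at most
$|B|/4$.

Suppose that $\Sigma_R(x)\subset Z_1\cup Z_2$. The set $B'\subset B$ of points
which are bad for neither group has area at least $|B|/2$. We claim that a free
$\Phi$-orbit meets $B'$ in at most $1024k_0$ points. If not, we can select $257$
of its points $g_iy\in B'$, no two related by $Z_1$ or by $Z_2$. For $i\ne j$ the
element $g_ig_j^{-1}$ moves $x$ at most $R$, so it has order two or three. Lift
the $g_i$ to $\SL_2(\R)$. The matrix $(\tr g_ig_j^{-1})$ has diagonal entries $2$
and all other entries in $\{0,\pm1\}$, so its rows are distinct. Its rank is at
most four, so there are four columns whose entries determine each row. It
therefore has at most $4^4=256$ rows, which proves the claim. We conclude that
$$\pi(\cosh(R/2)-1)=|B|/2\le1024k_0\cdot8\pi r.$$
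This fails when $C_2$ is large, and Lemma \ref{loops} follows.

\medskip

Set $C_1=2C_2+3$. To pass from real lengths to traces we use a theorem of Evertse
and of van der Poorten and Schlickewei; see \cite{ESS}.

\medskip\noindent
{\bf Unit Equation Theorem:} {\em Let $\Lambda\subset\C^*$ be a finitely
generated group. The equation $z_1+\dots+z_k=1$ has only finitely many solutions
in $\Lambda$ for which no non-empty subsum vanishes.}

\medskip

Call a sequence a {\em unit sequence} if it converges in $\C^*$ and lies in a
finitely generated subgroup of $\C^*$. Given countably many unit sequences, we can
pass to a subsequence along which each Laurent monomial in them is either
eventually constant or takes each value only finitely often. Consider the group
of these monomials, with non-zero constant coefficients, modulo the eventually
constant ones. It is torsion-free, because the sequences converge. Write it
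additively, give it an invariant total order, and call the class of a monomial
its {\em degree}. Then:
\begin{itemize}
\item[(U)] If a finite sum of monomials vanishes for all large $n$, then so does
the sum of its terms of any given degree.
\end{itemize}
Indeed, for each $n$ split the sum into minimal vanishing subsums. By the theorem,
the ratios of terms within these lie in a fixed finite set. So for large $n$ each
such subsum involves only one degree.

To take traces we work with preimages in $\SL_2(\C)$, although orders of elements
still refer to $\PSL_2(\C)$. Since $\Delta$ is finitely presented, the $\sigma_n$
lift, for large $n$, to homomorphisms converging to the inclusion. Call
$g\in\Delta$ {\em short} if $l(g)\le2R+2$. In that case
$l(\sigma_n(g))\le4\log r+C_1$ for large $n$.

We claim that for short $g$, the eigenvalues of $\sigma_n(g)$ form unit sequences.
Let $\mathcal O$ be the ring generated by the matrix entries of $\Gamma$, their
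complex conjugates, and the numbers $v^{\pm1}$ and $(v-v^{-1})^{-1}$, where
$\log v$ runs through the finite set $\LL(\Gamma)\cap(0,4\log r+C_1]$. This ring
is finitely generated. The group of units of a finitely generated subring of $\C$
is finitely generated \cite[Chapter 2, \S7]{La}. If
$t=\lambda+\lambda^{-1}$ is a trace of $\Gamma$ and $|\lambda|^2=v$, then
$\bar t=v\lambda^{-1}+v^{-1}\lambda$, so
$$\lambda=\frac{vt-\bar t}{v-v^{-1}},\qquad
\lambda^{-1}=\frac{\bar t-v^{-1}t}{v-v^{-1}}.$$
Thus $\lambda\in\mathcal O^*$. The eigenvalues of non-loxodromic elements of
$\Gamma$ form a finite set, so the claim holds. Pass to a subsequence along which
degrees are defined for the eigenvalues of all short elements.

Call $g$ {\em stable} if $\tr\sigma_n(g)=\tr g$ for all large $n$. For short $g$,
this means that its eigenvalues have degree zero.

\begin{lemma}\label{pair}
Suppose that $a,b\in\Delta$ have order greater than three and generate a
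non-elementary group, and that $a,b,ab,ab^{-1}$ are short. Let $\alpha,\beta$ be
eigenvalues of $\sigma_n(a),\sigma_n(b)$ of non-negative degree. Then either all
four elements are stable, or $\alpha$ and $\beta$ have positive degree and
$\alpha^2=-\beta^2$ for large $n$.
\end{lemma}

Let $\xi,\eta$ be eigenvalues of $\sigma_n(ab^{\pm1})$, named so that
$\deg\xi\ge\deg\eta\ge0$. By symmetry we may assume $\deg\alpha\ge\deg\beta$. The
basic trace identity reads
\begin{equation}\label{trace}
\xi+\xi^{-1}+\eta+\eta^{-1}=(\alpha+\alpha^{-1})(\beta+\beta^{-1}).
\end{equation}
For large $n$, neither factor on the right is $0$ or $\pm1$. In particular
$\xi+\eta\ne0$. Also $\sigma_n\langle a,b\rangle$ is irreducible, so
$\xi\ne\alpha\beta^{\pm1}$. We compare the homogeneous parts of (\ref{trace})
using (U).

If $\deg\xi>0$, the top part on the left is $\xi$ or $\xi+\eta$, and is not zero.
If $\deg\alpha>0$, the top part on the right is $\alpha\beta$ or
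$\alpha(\beta+\beta^{-1})$, and is not zero. So either all four degrees vanish,
and we are done, or $\deg\xi$ and $\deg\alpha$ are both positive.

In the latter case, suppose first that $\deg\eta<\deg\xi$. If $\deg\beta>0$, we get
$\xi=\alpha\beta$. If $\deg\beta=0$, we get
$\xi^{\pm1}=\alpha^{\pm1}(\beta+\beta^{-1})$, and so $(\beta+\beta^{-1})^2=1$. Both
are impossible. Hence $\deg\eta=\deg\xi$, and the left side has just two
homogeneous parts. If $\deg\beta=0$, then
$$\xi+\eta=\alpha(\beta+\beta^{-1}),\qquad
\xi^{-1}+\eta^{-1}=\alpha^{-1}(\beta+\beta^{-1}).$$
This gives $\xi\eta=\alpha^2$, and so $\xi=\alpha\beta^{\pm1}$, which is again
impossible. Therefore $\deg\beta>0$, and the two middle terms
$\alpha\beta^{-1}$ and $\alpha^{-1}\beta$ on the right must cancel. This proves
Lemma \ref{pair}.

\medskip

Call a finitely generated non-elementary subgroup $H\subset\Delta$ {\em rigid} if
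$\sigma_n|_H$ is a conjugation for all large $n$. Since $H$ spans the algebra of
$2\times2$ matrices, the conjugating elements are unique up to sign, and we choose
them to tend to $1$.

Let $\Phi$ be dominating and $x$ thick. We show that
$H_x=\langle\Sigma_{R+1}(x)\rangle$ is rigid. Elements of $\Sigma_{R+1}(x)$ are
short, and so are products of two of them. By Lemma \ref{loops}, each
$a\in\Sigma_{R+1}(x)$ belongs to a pairwise independent triple in this set. If
$a$ were not stable, Lemma \ref{pair} would give eigenvalues with
$\alpha_1^2=-\alpha_2^2=\alpha_3^2=-\alpha_1^2$. So all the generators are stable,
and by Lemma \ref{pair} so are products of independent pairs.

The trace of a product of two commuting matrices satisfies a monic quadratic
equation determined by their traces. The trace of a product of three matrices
satisfies one determined by the traces of the matrices and their pairwise
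products. Since $\sigma_n$ converges, all products of at most three generators are
thus stable. These traces determine the character, and hence determine an
irreducible representation up to conjugacy (see \cite[\S\S3.4--3.5]{MR}). So
$H_x$ is rigid. Write $u_n(x)$ for the conjugating elements.

If $x$ and $y$ are thick and $d(x,y)\le1/2$, then $H_x\cap H_y$ contains
$\Sigma_R(x)$ and is non-elementary. So $u_n(x)=u_n(y)$ for large $n$. By
connectedness, this holds for any two thick points in a component $Y$ of the
complement of the lifts of $m(\Phi)$. On the other hand, uniqueness gives
\begin{equation}\label{equiv}
u_n(gx)=\sigma_n(g)\,u_n(x)\,g^{-1}
\end{equation}
for $g\in\Delta$ and large $n$. Applying this to generators of the stabilizer of
$Y$ in $\Delta_0$, we obtain:
\begin{itemize}
\item[(R)] For every dominating $\Phi$, each component of $S-m(\Phi)$ has rigid
fundamental group.
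\end{itemize}

Choose a multicurve $m$ with as few components as possible such that, along some
subsequence, each component of $S-m$ has rigid fundamental group. Pass to that
subsequence. We must show that $m$ is empty, so suppose it is not.

Each complementary region $Y$ of the lifts of $m$ has conjugating elements
$u_n(Y)$, and these satisfy the analogue of (\ref{equiv}). Suppose that $Y$ and
$Y'$ meet along a line with stabilizer $\langle c\rangle$. Then
$E_n=u_n(Y)^{-1}u_n(Y')$ commutes with the loxodromic element $c$. In an
eigenbasis of $c$ it is diagonal, with entries $z_n^{\pm1}\to1$. These entries
depend only on the component of $m$.

For $a$ stabilizing $Y$ and $a'$ stabilizing $Y'$, we have
$$\tr(aE_na'E_n^{-1})=\tr\sigma_n(aa')\in\mathcal O.$$
Each stabilizer spans all $2\times2$ matrices, and in particular the off-diagonal
matrix units. So $z_n^2$ and $z_n^{-2}$ are fixed linear combinations of such
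traces. Hence $z_n^2$ is a unit in a fixed finitely generated ring, and $(z_n)$ is
a unit sequence. Pass to a subsequence and define degrees for these finitely many
sequences. None has degree zero. For otherwise $z_n=1$ for large $n$, the
conjugating elements would agree across that component, and by (\ref{equiv}) it
could be removed from $m$.

Let $g\in\Delta_0$ cross $m$ essentially. Its axis in the universal cover of $S$
passes through regions $Y_0,Y_1,\dots,Y_k=gY_0$, with $k\ge1$. Dropping the index
$n$, write
$$u(Y_{i-1})^{-1}u(Y_i)=z_iP_i+z_i^{-1}(1-P_i),\qquad\deg z_i>0.$$
Here $P_i$ is a fixed projection of rank one, whose image and kernel are the
eigenlines of the stabilizer of the $i$th line crossed. By (\ref{equiv}),
$$\tr\sigma_n(g)=z_1\cdots z_k\,\tr(P_1\cdots P_k\,g)
+\mbox{terms of lower degree}.$$
The stabilizers of consecutive lines have no common fixed point, since $\Delta_0$
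is discrete. So the image of $P_{i+1}$ differs from the kernel of $P_i$ for
$1\le i\le k$, where $P_{k+1}=gP_1g^{-1}$. It follows that
$\tr(P_1\cdots P_kg)\ne0$. By (U), $g$ is not stable.

Finally, let $c$ be a component of $m$. By Lemma \ref{dominate} there is a
dominating $\Phi$ for which $c$ is not a component of $m(\Phi)$. Then $c$ either
crosses $m(\Phi)$ or is non-peripheral in a component of $S-m(\Phi)$. In both
cases, some element of the fundamental group of a component of $S-m(\Phi)$
crosses $c$ essentially. This element is stable by (R), a contradiction.
Proposition \ref{rigid}, and with it Theorem \ref{main}, is proved.

\bigskip

To reach the exact critical length we must argue with a single length, where the
rigidity used above is not available. Let $\Gamma$ be torsion-free. We call a
geometrically infinite end {\em exceptional} if it is compressible (that is,
$\rho$ is not injective) and all geometric limits based at points exiting $U$ are
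isometric to one manifold, whose group is a fiber subgroup of a lattice. We say
that a length $t>0$ has {\em positive density} in the end if, for some $\kappa>0$
and arbitrarily large $T$, a subset of $U$ of diameter at most $T$ meets at least
$\kappa T$ closed geodesics of length exactly $t$.

\begin{prop}\label{density}
Let $\Gamma$ be a finitely generated, torsion-free Kleinian group with
$\sys(\Gamma)>0$. If some length has positive density in a geometrically infinite
end which is not exceptional, then $\Gamma$ is a fiber or singular fiber subgroup
of a lattice.
\end{prop}

\noindent
{\bf Proof:} We adapt the Noetherian argument which Bell, Ghioca and Tucker
\cite{BGT} use for the iterates of a single map; see also Petsche \cite{Pe}.

Keep the notation (\ref{rhon}), with $\Gamma_0=\Gamma$ and without passing to a
subsequence. Call a set of integers {\em large} if it has positive upper Banach
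density. A finite union is large only if one of its members is. Every closed
geodesic of length $t$ far out in $U$ is freely homotopic to a loop of bounded
length at a nearby $x_n$. So by Lemma \ref{limit} there is $\gamma\in\pi$ for which
$\{n\mid l(\rho_n(\gamma))=t\}$ is large. The same lemma shows that the
automorphisms $\phi_n^{-1}\phi_{n+1}$ lie in a finite set.

Identify $\PSL_2(\C)$ with $\mathrm{SO}_0(3,1)$, and give the set of
representations of $\pi$ the real Zariski topology, which is Noetherian. An element
$g$ now has eigenvalues $e^{\pm l(g)}$ and two others of modulus one. Hence
$$V=\{\sigma\mid l(\sigma(\gamma))=t\}
=\{\sigma\mid\det(\sigma(\gamma)-e^t)=0\}$$
is closed. Choose a minimal closed, conjugation-invariant set $W\subset V$ for which
$J=\{n\mid\rho_n\in W\}$ is large. Let $H$ be the group of automorphisms $\psi$ of
$\pi$ which respect peripheral elements and satisfy $W\circ\psi=W$.

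There are arbitrarily large $k$ for which $J\cap(J-k)$ is large. Indeed, for any
$K$, sufficiently many of the translates $J-K,J-2K,\dots$ must include two with
large intersection. Fix such a $k$. Since $\phi_n^{-1}\phi_{n+k}$ takes finitely
many values, it equals a fixed $\psi_k$ for a large set of $n\in J\cap(J-k)$. For
these $n$, the closed set $\{\sigma\in W\mid\sigma\circ\psi_k\in W\}$ contains
$\rho_n$. By minimality $W\circ\psi_k\subset W$. The descending chain
$W\circ\psi_k^j$ stabilizes, so equality holds and $\psi_k\in H$.

We claim that no essential, non-peripheral curve $c$ has finite $H$-orbit.
Otherwise Lemma \ref{limit} gives a constant $K$ such that, for large $n$ and each
$c'$ in the orbit, the closed geodesic of $\rho(\phi_n(c'))$ lies in the $K$-ball
about $x_n$ in $N$. When $\phi_{n+k}=\phi_n\psi_k$, the geodesic of
$\rho(\phi_{n+k}(c))$ then lies in the $K$-balls about both $x_n$ and $x_{n+k}$.
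This bounds the distance between these points in $N$, and hence in $N^0$, where it
equals $k$. As $k$ is arbitrarily large, the claim follows.

Ivanov \cite{Iv} proved that an infinite subgroup of the mapping class group which
preserves no multicurve contains a pseudo-Anosov class. So some $\psi\in H$
represents an orientation-preserving pseudo-Anosov class.

Let $\sigma\in W$ be discrete and faithful, with parabolic peripheral elements.
Then $l(\sigma(\psi^j\gamma))=t$ for all $j\in\Z$. By Scott \cite{Sc}, the
primitive root of $\gamma$ lifts to a simple curve in a finite cover of $S$. So a
power $\gamma'$ of this root is simple in a finite characteristic cover $S'$. The
curves $\psi^j\gamma'$ all have the same $\sigma$-length. With weights tending to
zero, they converge as $j\to\pm\infty$ to the two invariant measured laminations
of $\psi$ on $S'$. By (L), these are the ending laminations of
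$\sigma|_{\pi_1(S')}$. So this restriction is doubly degenerate, and so is
$\sigma$.

By the Ending Lamination Theorem \cite{BCM}, a doubly degenerate representation is
determined up to conjugacy by its ordered pair of ending laminations. Also,
$\sigma$ is determined by its restriction to the normal subgroup $\pi_1(S')$. Hence
all such $\sigma\in W$ are conjugate by isometries of $\HH^3$, possibly reversing
orientation. Moreover $\sigma\circ\psi=\tau\sigma\tau^{-1}$ for some
$\tau\in\PSL_2(\C)$. Thus $\sigma(\pi)$ is the fiber subgroup of the lattice
$\langle\sigma(\pi),\tau\rangle$, which uniformizes the mapping torus of $\psi$.
Write $N_\psi=\HH^3/\sigma(\pi)$.

If the end is incompressible, we can take $\sigma=\rho_n$ for any $n\in J$, and
Lemma \ref{finish} completes the proof.

Suppose that the end is compressible. We show that it is exceptional. The
isometry $\tau$ acts cocompactly on the $\epsilon$-thick part of $N_\psi$. So there
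is $D_1\ge D$ such that each point of this thick part carries a marking of size at
most $D_1-1$ which differs from $\sigma$ by a power of $\psi$, up to inner
automorphism. Call $n$ {\em good} if $x_n$ carries a marking of size at most $D_1$
whose representation lies in $W$. Every $n\in J$ is good. Since $W$ is also closed
in the usual topology, Lemma \ref{limit} shows that every limit along good indices
is $N_\psi$, marked by some $\sigma\in W$.

If infinitely many good $n$ had a successor which is not good, we could take such
a limit along them. Transferring back the marking at the limit of the points
$x_{n+1}$ would show that these successors are eventually good after all. So all
large $n$ are good, and every geometric limit along the end is $N_\psi$. The end is
therefore exceptional, contrary to hypothesis. This proves
Proposition \ref{density}.

\bigskip

For an orientable surface $S$ of finite type with $\chi(S)<0$, other than the
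thrice-punctured sphere, define
$$L(S)=\sup\{\,\sys(\Theta)\mid\Theta\mbox{ is doubly degenerate of type }S\,\}.$$
Since the manifold of $\Theta$ contains a pleated surface, $L(S)$ is at most the
largest systole of a finite area hyperbolic structure on $S$. For example,
$L(S)\le2\log(4g-2)$ when $S$ is closed of genus $g$.

\begin{theorem}\label{sharp}
Let $\Gamma$ be a finitely generated, torsion-free Kleinian group with a
geometrically infinite end of type $S$ which is not exceptional, for instance an
incompressible one. If $\LL(\Gamma)\cap I$ is finite for some interval
$I\subset[0,\infty)$ of length greater than $L(S)$, then $\Gamma$ is a fiber or
singular fiber subgroup of a lattice. For every $S$, this is false if $L(S)$ is
replaced by any smaller number.
\end{theorem}

\noindent
{\bf Proof:} Choose $L$ with $L(S)<L<|I|$. By (\ref{window}), the set
$\LL(\Gamma)\cap[0,L]$ is finite, and $\sys(\Gamma)>0$. By Lemma \ref{limit}, every
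geometric limit along the end contains a closed geodesic of length less than $L$.
Hence there is $K$ such that, for all large $n$, a closed geodesic of length at
most $L$ passes within $K$ of $x_n$. Each of these geodesics meets $U$ and serves
boundedly many $n$. So one of the finitely many lengths has positive density, and
Proposition \ref{density} applies. The last assertion is Lemma \ref{examples}.

\medskip

Our arguments leave three questions open. We do not know the best coefficient of
$\log r$ in Theorem \ref{main}, which lies between $2/3$ and $4$. We do not know
whether Theorem \ref{sharp} extends to exceptional ends, although
Theorem \ref{main} covers them. Finally, we do not know whether positive density
can be weakened to infinite multiplicity in Proposition \ref{density}.

\end{document}
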